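\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Tamed $\Gtwo$ manifolds]{Compact tamed $\Gtwo$ manifolds with no torsion-free $\Gtwo$ structure}
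\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tamed $\Gtwo$ structure consists of a closed $\Gtwo$ $3$-form and a closed $\Gtwo$ $4$-form related by the inequality of Donaldson and Segal. We prove that tamed $\Gtwo$ structures survive connected sum with a certain $2$-connected manifold. We obtain compact tamed $\Gtwo$ manifolds which carry no torsion-free $\Gtwo$ structure, and infinitely many homotopy types of simply connected tamed $\Gtwo$ manifolds. In the opposite direction, we prove that the definiteness of the quadratic form on $H^2$, known for holonomy $\Gtwo$, holds for all compact tamed $\Gtwo$ manifolds with $b_1=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $\Gtwo$ structure on an oriented $7$-manifold $M$ can be described by a positive $3$-form $\vp$ or by its Hodge dual, a positive $4$-form $\psi=\star\vp$. The structure is \emph{closed} if $d\vp=0$, \emph{coclosed} if $d\psi=0$, and \emph{torsion-free} if both equations hold. In the last case the metric is Ricci-flat and its holonomy lies in $\Gtwo$.

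A compact manifold with a torsion-free $\Gtwo$ structure is subject to four classical restrictions (see \cite[Chapter 10]{Joyce}):
\begin{enumerate}
\item[(a)] $b_3(M)\geq 1$;
\item[(b)] the quadratic form $\int_M \vp\wedge\beta\wedge\beta$ is negative definite on the kernel of $[\psi]\cup\colon H^2(M,\RR)\to H^6(M,\RR)$;
\item[(c)] the universal covering of $M$ is the product of a compact manifold and a Euclidean space \cite{CG};
\item[(d)] $\langle p_1(M)\cup[\vp],[M]\rangle\leq 0$.
\end{enumerate}
Neither of the two equations is enough to force these properties. Every compact spin $7$-manifold has a coclosed $\Gtwo$ structure \cite{CN}. Compact closed $\Gtwo$ manifolds that carry no torsion-free structure were found by Fern\'andez \cite{F} and Conti and Fern\'andez \cite{CF} among nilmanifolds. Examples with $b_1=1$ were obtained by resolving orbifolds, by Fern\'andez, Fino, Kovalev and Mu\~noz \cite{FFKM} and by Mart\'in-Merch\'an \cite{MM}; see \cite{MM3} for later developments. The example in \cite{MM} is detected by its non-formality, which is now known not to obstruct holonomy $\Gtwo$ \cite{MM2}.

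In this paper we keep both equations, and we replace the relation $\psi=\star\vp$ with an open condition. A \emph{tamed $\Gtwo$ structure} consists of a closed positive $4$-form $\psi$ and a closed $3$-form $\vp$ such that at every point
\begin{equation}\label{eqn:tame}
\vp\wedge\beta\wedge\beta<0 \quad \mbox{for all $2$-forms $\beta\neq0$ with $\beta\wedge\psi=0$.}
\end{equation}
This forces $\vp$ to be a closed $\Gtwo$ form. Taming was introduced by Donaldson and Segal \cite{DS}, because it bounds the energy of $\Gtwo$ instantons and the volume of associative submanifolds in topological terms. Condition (\ref{eqn:tame}) implies that $\vp$ is positive on the associative planes of $\psi$, so that these are also tamed almost $\Gtwo$ manifolds in the sense of Joyce \cite{Joyce2}. They are the objects for which the conjectural enumerative invariants of \cite{DS} and \cite{Joyce2} are formulated.

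To our knowledge, the compact examples available so far are deformations of torsion-free structures. It is then natural to ask whether a compact tamed $\Gtwo$ manifold always carries a torsion-free $\Gtwo$ structure, by analogy with Donaldson's questions in dimension four \cite{D1}, and whether there are only finitely many such manifolds. We answer both questions in the negative. The reason is that the topology can be changed inside any ball:

\begin{theorem}\label{theo:sum}
There exists a compact $2$-connected oriented $7$-manifold $Y$ with $b_3(Y)=2$ and the following property. Let $(\vp,\psi)$ be a tamed $\Gtwo$ structure on $M$ and let $B\subset M$ be an open ball. Then the connected sum $M\# Y$, formed inside $B$, has a tamed $\Gtwo$ structure that equals $(\vp,\psi)$ on $M-B$.
\end{theorem}

It follows that restrictions (c) and (d) fail for tamed structures:

\begin{theorem}\label{theo:examples}
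The following statements hold:
\begin{enumerate}
\item For each $b\in\{0,1,3,7\}$ there are infinitely many homotopy types of compact tamed $\Gtwo$ manifolds with $b_1=b$ that admit no torsion-free $\Gtwo$ structure.
\item There are compact simply connected tamed $\Gtwo$ manifolds with arbitrarily large $b_3$, and they can be chosen with $\langle p_1\cup[\vp],[M]\rangle>0$.
\end{enumerate}
\end{theorem}

Restrictions (a) and (b), on the other hand, remain true. The first is immediate, and the second shows that taming obstructs the cohomology ring although it is an open condition:

\begin{theorem}\label{theo:hodge}
Let $(M,\vp,\psi)$ be a compact tamed $\Gtwo$ manifold. Then \textup{(a)} and \textup{(b)} hold. In particular, if $b_1(M)=0$ then $\int_M\vp\wedge\beta\wedge\beta$ is negative definite on $H^2(M,\RR)$.
\end{theorem}

We do not decide whether the simply connected manifolds of Theorem \ref{theo:examples} carry torsion-free structures in some other cohomology class. Nor do we obtain any obstruction to the existence of a closed $\Gtwo$ structure alone.

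To prove Theorem \ref{theo:sum} we construct a tamed structure on $\RR^7\#Y$ that is flat outside a compact set. The quotient of $\RR^7=\RR^3\oplus\RR^4$ by $\SO(4)\subset\Gtwo$ is a surface with one corner. Its two edges correspond to an associative and a coassociative subspace. We deform the flat structure through an explicit family of tamed cones, which converges away from the edges to a structure invariant under translations along the boundary. Near this limit the corner is almost invisible from the interior of the surface, and we can replace it with five corners. The four new edges produce two $3$-spheres and two $4$-spheres.

Our use of invariant forms on $S^2\times S^3$ follows Conti and Salamon \cite{CS} and Foscolo and Haskins \cite{FH}. The family of cones was suggested by the picture in \cite{FH} of $S^6$ as a desingularized sine cone over $S^2\times S^3$. The description of $\Gtwo$ forms by spacelike subspaces of $\Lambda^2\RR^4$ is that of Baraglia \cite{Ba} and Donaldson \cite{D2}.

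The paper is organized as follows. Section \ref{sec:pre} contains preliminaries on tamed pairs, cones and invariant forms. In section \ref{sec:cones} we construct the family of cones, and in section \ref{sec:sum} we prove Theorem \ref{theo:sum}. Theorems \ref{theo:examples} and \ref{theo:hodge} are proved in section \ref{sec:topo}.

\section{Preliminaries}\label{sec:pre}

\subsection{Tamed pairs}
Throughout, $(i,j,l)$ denotes a cyclic permutation of $(1,2,3)$. Let $(e^1,e^2,e^3,f^0,\dots,f^3)$ be an oriented basis of $(\RR^7)^*$ and define
$$
\vp_0=e^{123}-\sum_i e^i\wedge(f^{0i}+f^{jl}),\qquad
\psi_0=\star\vp_0=f^{0123}-\sum_i e^{jl}\wedge(f^{0i}+f^{jl}).
$$
A form is \emph{positive} if it lies in the $\GL^+(7,\RR)$ orbit of $\vp_0$ or $\psi_0$. These orbits are open and connected.

\begin{definition}
A pair $(\vp,\psi)\in\Lambda^3\times\Lambda^4$ is \emph{tamed} if $\psi$ is positive and (\ref{eqn:tame}) holds. We denote the set of tamed pairs by $\cT$.
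\end{definition}

The set $\cT$ is open, and it is preserved when $\vp$ and $\psi$ are multiplied by independent positive numbers. We shall check taming with the following criterion.

\begin{lemma}\label{lem:diag}
Let $\phi_1,\dots,\phi_7$ be the monomials of $\vp_0$, with their signs, and let $w_h,m_h>0$. If $\max_h (w_hm_h)<4\min_h (w_hm_h)$, then $(\sum w_h\phi_h,\sum m_h\star\phi_h)$ is tamed.
\end{lemma}
\begin{proof}
Call this pair $(\vp,\psi)$. Both forms are obtained from the standard ones by rescaling the basis, so they are positive. The contraction of $\vp_0$ with a basis vector is a sum $\theta_1+\theta_2+\theta_3$ of three monomials, coming from $\phi_1,\phi_2,\phi_3$ say. The seven spaces $\langle\theta_1,\theta_2,\theta_3\rangle$ decompose $\Lambda^2$. They are orthogonal for the form $\vp\wedge\beta\wedge\beta$, and wedging with $\psi$ sends them to independent lines. We can thus treat them separately.

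Let $p_i=w_im_i$ and $\beta=\sum w_ic_i\theta_i$. Then $\beta\wedge\psi=0$ if and only if $\sum p_ic_i=0$, and
$$
\vp\wedge\beta\wedge\beta=2w_1w_2w_3(c_1c_2+c_2c_3+c_3c_1)\vol.
$$
This Lorentzian form is negative definite on the plane $\sum p_ic_i=0$ exactly when $\sum p_i^2<2\sum_{i<j}p_ip_j$. Equivalently, the numbers $\sqrt{p_i}$ satisfy the strict triangle inequalities, which follows from the hypothesis.
\end{proof}

\begin{lemma}\label{lem:convex}
The set $\cT$ is connected. If $(\vp,\psi)\in\cT$, then $\vp$ is a positive form and it is positive on the associative planes of $\psi$. If one of the two forms is fixed, the set of choices for the other is a convex cone.
\end{lemma}
\begin{proof}
Convexity in $\vp$ is clear, and it implies that $\cT$ is connected. Let $V$ be an associative plane of $\psi$. Taking $\beta$ anti-self-dual on $V^\perp$ in (\ref{eqn:tame}) gives $\vp|_V>0$. Every $2$-plane lies in such a $V$, so $\vp(v,w,\cdot)\neq0$ whenever $v,w$ are independent. Hence $\vp\in\GL(7,\RR)\cdot\vp_0$ by \cite[Section 3]{SW}, and $\vp$ is positive because $\cT$ is connected.

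For $\Omega\in\Lambda^4(\RR^8)^*$ let $D(\Omega)$ be the determinant of the quadratic form $\Omega\wedge\beta\wedge\beta$ on $\Lambda^2(\RR^8)^*$. The polynomials $D(\Omega)$ and $D(\star\Omega)$ are $\SL(8,\RR)$-invariant and agree on self-dual forms. The traceless symmetric matrices, acting on the Cayley form, span the anti-self-dual $4$-forms (see \cite[Section 10.5]{Joyce}). So the translates of self-dual forms by $\SL(8,\RR)$ contain an open set, and $D(\Omega)=D(\star\Omega)$ for all $\Omega$.

Let $\mathcal P$ be the set of pairs of positive forms such that $D(dt\wedge\vp+\psi)\neq0$. We have just shown that the involution $(\vp,\psi)\mapsto(\star\psi,\star\vp)$ preserves $\mathcal P$, where $\star$ is the Euclidean Hodge star. Now
$$
(dt\wedge\vp+\psi)\wedge(\beta+dt\wedge\lambda)=\psi\wedge\beta+dt\wedge(\vp\wedge\beta+\psi\wedge\lambda),
$$
and $\psi\wedge\Lambda^1$ is the annihilator of $\ker(\psi\wedge)\subset\Lambda^2$. Therefore $D\neq0$ means that $\vp\wedge\beta\wedge\beta$ is non-degenerate on this kernel. It follows that $\cT$ is the connected component of $\mathcal P$ containing $(\vp_0,\psi_0)$. The involution fixes this point, so it preserves $\cT$, and this gives convexity in $\psi$.
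\end{proof}

\subsection{Cones}
A \emph{tamed cone} is a tamed $\Gtwo$ structure on $\RR^7-0$ whose two forms are homogeneous under dilations, with positive degrees. The two degrees are unrelated. A constant tamed pair is a tamed cone of degrees $3$ and $4$.

\begin{lemma}\label{lem:cones}
Let $(\vp^\tau,\psi^\tau)$, $\tau\in[0,1]$, be a $C^0$-continuous path of tamed cones. There is a tamed $\Gtwo$ structure on $\RR^7-0$ that equals $(\vp^0,\psi^0)$ outside the unit ball and $(c\vp^1,c'\psi^1)$ near $0$, for some constants $c,c'>0$.
\end{lemma}
\begin{proof}
Let $\vs$ be the logarithm of the radius. Cartan's formula gives $\vp^\tau=d(e^{a_\tau\vs}\eta_\tau)$ with $a_\tau>0$ and $\eta_\tau\in\Omega^2(S^6)$. Here $a_\tau$, $\eta_\tau$ and $d\eta_\tau$ are continuous in $\tau$. Since $\cT$ is open we may assume that they are smooth in $\tau$. Choose a function $\tau(\vs)$ equal to $0$ for $\vs\geq0$ and to $1$ for $\vs\ll0$, and define
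$$
\vp=d\Big(\exp\Big(\int_0^\vs a_{\tau(\vs')}d\vs'\Big)\,\eta_{\tau(\vs)}\Big).
$$
At each point this is a positive multiple of $\vp^{\tau(\vs)}$, up to a relative error $O(|d\tau/d\vs|)$. Define $\psi$ in the same way and take $|d\tau/d\vs|$ small.
\end{proof}

\subsection{Invariant forms on $S^2\times S^3$}
Let $Z=S^2\times S^3\subset\mathrm{Im}\,\HH\times\HH$, with points $(\nu,q)$. The components of $\sigma=2\,dq\,q^{-1}$ satisfy $d\sigma_i=\sigma_j\wedge\sigma_l$. Complete $\nu$ locally to an oriented orthonormal frame $(\nu,\nu',\nu'')$ of $\RR^3$ and set
$$
e=\nu\cdot\sigma,\quad a_1=\nu'\cdot d\nu,\quad a_2=\nu''\cdot d\nu,\quad b_1=\nu'\cdot\sigma+a_2,\quad b_2=\nu''\cdot\sigma-a_1.
$$
The forms $\fa=a_1\wedge a_2$ and $\fb=b_1\wedge b_2$ are globally defined, and so are
\begin{align*}
\om_0&=-\fa-\fb, & \om_2&=-a_1\wedge b_1-a_2\wedge b_2=-\textstyle\sum d\nu_i\wedge\sigma_i-2\fa,\\
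\om_1&=\fb-\fa, & \om_3&=-a_1\wedge b_2+a_2\wedge b_1=-\textstyle\sum(\nu\times d\nu)_i\wedge\sigma_i.
\end{align*}
On $\ker e$ the triple $(\om_1,\om_2,\om_3)$ is linearly equivalent to $(f^{0i}+f^{jl})_i$, and $\om_0$ is anti-self-dual with $\om_0^2=-\om_1^2$. The structure equations are
$$
de=\om_1,\qquad d\om_2=-e\wedge\om_3,\qquad d\om_3=e\wedge\om_2,\qquad d\om_0=0.
$$

By \emph{data} on a surface $\Sigma$ we mean a tuple $\cD=(P,u,n;Q,F,G)$, where $P,Q$ are $1$-forms and $u,n,F,G$ are functions. Data define exact forms on $\Sigma\times Z$:
\begin{equation}\label{eqn:ansatz}
\begin{aligned}
\vp&=d(P\wedge e-u\om_2-n\om_0)\\
&=dP\wedge e-(P\wedge\om_1+du\wedge\om_2+dn\wedge\om_0)+u\,e\wedge\om_3,\\
\psi&=d(Fe\wedge\om_1-Q\wedge\om_3-Ge\wedge\om_0)\\
&=F\om_1^2+(dF\wedge\om_1+Q\wedge\om_2-dG\wedge\om_0)\wedge e-dQ\wedge\om_3.
\end{aligned}
\end{equation}
We shall also use that $\vp=d\eta$ and $\psi=d\xi$, where
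\begin{equation}\label{eqn:prim}
\begin{aligned}
\eta&=(P-dn)\wedge e+u\textstyle\sum d\nu_i\wedge\sigma_i+2(u+n)\fa,\\
\xi&=(F+G)\sigma_{123}-2Fe\wedge\fa+(dF-(Q-dG))\wedge\om_3.
\end{aligned}
\end{equation}
The second formula follows from $e\wedge\fb=\sigma_{123}-e\wedge\om_2-e\wedge\fa$.

\begin{lemma}\label{lem:ansatz}
Suppose that $u,F>0$ and that $\gamma=P^2+du^2-dn^2$ is a Riemannian metric on $\Sigma$, oriented by $du\wedge P$. Suppose also that there are functions $\ell>0$ and $\alpha\in[\frac13,\frac1{\sqrt2}]$ such that
$$
(dF,Q,-dG)=-\ell\star_\gamma(P,du,dn),\qquad F\,dP=-u\,dQ=\alpha\ell\,\vol_\gamma.
$$
Then $(\vp,\psi)$ is tamed. Up to linear isomorphism and scaling of $\psi$, its value at a point depends only on $\alpha$.
\end{lemma}
\begin{proof}
Take a $\gamma$-orthonormal coframe with $e^2\wedge e^1=\vol_\gamma$, and let $e^3=-ue$. Write
$$
P\wedge\om_1+du\wedge\om_2+dn\wedge\om_0=e^1\wedge\widehat\om_1+e^2\wedge\widehat\om_2.
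$$
The pair $(\widehat\om_1,\widehat\om_2)$ is the image of $(\om_1,\om_2)$ by an element of $\SO_0(2,1)$. Thus $(\widehat\om_1,\widehat\om_2,\om_3)=(f^{0i}+f^{jl})_i$ for some coframe of $\ker e$, and (\ref{eqn:ansatz}) becomes
\begin{align*}
\vp&=\frac{\alpha\ell}{uF}e^{123}-e^1\wedge\widehat\om_1-e^2\wedge\widehat\om_2-e^3\wedge\om_3,\\
\psi&=2Ff^{0123}-\frac\ell u\big(e^{23}\wedge\widehat\om_1+e^{31}\wedge\widehat\om_2+\alpha\,e^{12}\wedge\om_3\big).
\end{align*}
The products in Lemma \ref{lem:diag} are $\ell/u$ times $1$, $\alpha$ or $2\alpha$. Their ratios are at most $3$.
\end{proof}

Finally, consider the involutions of $Z$ given by
$$
\iota_A(\nu,q)=(-\nu,\nu q),\qquad \iota_C(\nu,q)=(q^{-1}\nu q,q^{-1}).
$$
Both send $(e,\om_1,\om_2,\om_3)$ to $(-e,-\om_1,\om_2,-\om_3)$, while $\iota_A^*\om_0=-\om_0$ and $\iota_C^*\om_0=\om_0$. In terms of the orthonormal pair $(p,p')=(q,\nu q)$ they are $(p,p')\mapsto(p',p)$ and $(p,p')\mapsto(\bar p,-\bar p')$. Hence $(\iota_C\iota_A)^2(\nu,q)=(\nu,-q)$.

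\section{A family of cones}\label{sec:cones}

Write points of $\RR^7=\RR^3\oplus\HH$ as $(t\nu,\rho q)$ with $t,\rho\geq0$, and let $t_i=t\nu_i$. Define
$$
z=x+\mathrm iy=|z|e^{\mathrm i\vt}=(t+\mathrm i\rho)^2.
$$
This identifies the complement of $A=\RR^3\oplus0$ and $C=0\oplus\HH$ with $\cH\times Z$, where $\cH$ is the open upper half-plane. The subspaces $A$ and $C$ lie over the rays $\vt=0$ and $\vt=\pi$. Our cones have mild singularities along them, of the following kind.

\begin{definition}
Let $A^3$ and $C^4$ be disjoint closed submanifolds of a $7$-manifold $W$. A tamed $\Gtwo$ structure $(\vp,\psi)$ on $W-(A\cup C)$ is \emph{admissible} if:
\begin{enumerate}
\item up to linear isomorphisms and scaling of $\psi$, its values lie in a compact subset of $\cT$;
\item $\vp$ extends across $A$ as a smooth positive form that restricts to a volume form on $A$, and the same holds for $\psi$ and $C$;
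\item locally both forms are $O(1/\mathrm{dist}(\cdot,A\cup C))$.
\end{enumerate}
\end{definition}

By the last condition, $\vp$ and $\psi$ are locally integrable and closed as currents on $W$.

\subsection{The explicit solutions}
Fix $k\in(0,1]$ and write $s=\sin\frac\vt2$, $c=\cos\frac\vt2$. Define $\delta(\vt)\in(0,\sqrt2-1]$ by
\begin{equation}\label{eqn:delta}
\Big(\frac{2\delta}{1-\delta^2}\Big)^4=\frac{k^2}{\sin^2\vt+k^2\cos^2\vt},
\end{equation}
and set
$$
\alpha=\frac{(1+\delta^2)^2}{3-6\delta^2-\delta^4},\qquad J=\frac{2(1-\delta^2)^3}{3-6\delta^2-\delta^4}.
$$
Then $\frac13<\alpha\leq\frac1{\sqrt2}$. At $\vt=0,\pi$ we have $\delta=\sqrt2-1$ and $J=2-\sqrt2$. We use on $\cH$ the coordinates $\vs=\frac32\log|z|$ and $\theta$, where $d\theta=-d\vt/J$. A prime denotes $d/d\theta$. The definitions, and the derivative of (\ref{eqn:delta}), give
\begin{equation}\label{eqn:ids}
\begin{gathered}
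J=2\alpha(1-2\delta^2)-2\delta^2=(1-\alpha)(1+\delta^4)+2\alpha\delta^2(1+\delta^2),\\
\delta'/\delta=(1-\alpha-J/2)\cot\vt.
\end{gathered}
\end{equation}
Let $r_1^2=(1-\delta^2)^2-4\delta^2\cos\vt$ and $r_2^2=(1-\delta^2)^2+4\delta^2\cos\vt$. We can take $r_1,r_2>0$ on $(0,\pi)$, because
\begin{equation}\label{eqn:r}
r_1^2r_2^2=\frac{(1-\delta^2)^4\sin^2\vt}{\sin^2\vt+k^2\cos^2\vt}.
\end{equation}
Define vectors $E,T,N\in\RR^{2,1}$, with signature $(+,+,-)$, by
\begin{align*}
(E_1,T_1,N_1)&=r_1^{-1}(\cos\vt-\delta^2,\ \sin\vt,\ 2\delta c),\\
(E_2,T_2,N_2)&=r_2^{-1}(\sin\vt,\ -\cos\vt-\delta^2,\ -2\delta s),\\
(E_3,T_3,N_3)&=(r_1r_2)^{-1}\big(2\delta c(2\cos\vt-1+\delta^2),\ 2\delta s(2\cos\vt+1-\delta^2),\ 1-\delta^4\big).
\end{align*}
These rows are orthonormal. So $(E,T,N)$ is an orthonormal frame with $N$ timelike. In addition, $E_2T_1-E_1T_2=N_3>0$. We shall need the ratios
$$
a=\frac{E_1}{T_1},\qquad b=\frac{T_2}{E_2},\qquad v=\frac{N_1}{T_1}=\frac\delta s,\qquad w=\frac{N_2}{E_2}=-\frac\delta c,
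$$
which satisfy $a+b=vw$.

\begin{lemma}\label{lem:frame}
The frame satisfies
$$
E'=(1-\alpha)T+\alpha vN,\qquad T'=-(1-\alpha)E-\alpha wN,\qquad N'=\alpha vE-\alpha wT.
$$
\end{lemma}
\begin{proof}
This is a linear system for each row, and it preserves the Lorentzian product. The first row has unit length, so it is a solution if and only if
$$
a'=(1-\alpha)(1+a^2)+\alpha v^2+\alpha avw,\qquad v'=av-\alpha w(1-v^2).
$$
By (\ref{eqn:ids}), both sides of the first equation are $\big(J-2\delta^2(1-\alpha)\cos\vt\big)/\sin^2\vt$, and both sides of the second are $v\big(J/2+(1-\alpha)\cos\vt\big)/\sin\vt$. The substitution $\vt\mapsto\pi-\vt$ exchanges $(a,v)$ with $(b,-w)$ and gives the equations for the second row. The third row is a unit normal to the other two, so it is also a solution.
\end{proof}

Define positive functions $u,F$ on $\cH$ by
$$
d\log u=d\vs+b\,d\theta,\qquad d\log F=d\vs-a\,d\theta,\qquad u(\mathrm i)=F(\mathrm i)=1.
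$$
Lemma \ref{lem:frame} gives $(\log(u/E_2))'=-\alpha a$ and $(\log(F/T_1))'=\alpha b$. The first two basis vectors of $\RR^{2,1}$ are $\mathbf e_1=T_1(aE+T-vN)$ and $\mathbf e_2=E_2(E+bT-wN)$. A second use of the lemma yields
\begin{equation}\label{eqn:closed}
\begin{aligned}
d\Big(\frac u{E_2}(E\,d\vs+T\,d\theta)\Big)&=\frac{\alpha u}{E_2T_1}\,d\vs\wedge d\theta\ \mathbf e_1,\\
d\Big(\frac F{T_1}(T\,d\vs-E\,d\theta)\Big)&=-\frac{\alpha F}{E_2T_1}\,d\vs\wedge d\theta\ \mathbf e_2.
\end{aligned}
\end{equation}
We can therefore define data $\cD_k$ on $\cH$ by $n=uE_3/E_2$, $G=-FT_3/T_1$ and
\begin{equation}\label{eqn:data}
(P,du,dn)=\frac u{E_2}(E\,d\vs+T\,d\theta),\qquad (dF,Q,-dG)=\frac F{T_1}(T\,d\vs-E\,d\theta).
\end{equation}
They are homogeneous of degree $\frac32$ in $z$. By (\ref{eqn:closed}) they satisfy the hypotheses of Lemma \ref{lem:ansatz}, with $\gamma=(u/E_2)^2(d\vs^2+d\theta^2)$ and $\ell=FE_2/(uT_1)$.

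The reflection $\vt\mapsto\pi-\vt$ exchanges $(P,u,n)$ with $(Q,F,G)$. We refer to this fact as \emph{duality}.

\subsection{Behaviour along $A$ and $C$}

\begin{proposition}\label{prop:admissible}
The pair defined by $\cD_k$ is admissible on $\RR^7-0$. It is joined to a constant tamed pair by a path of homogeneous admissible pairs of positive degrees.
\end{proposition}
\begin{proof}
Call a function \emph{regular} if it is a smooth function of $\cos\vt\in[-1,1]$. The functions $\delta$, $J$, $r_1/s$ and $r_2/c$ are regular and positive. We have
$$
\partial_\vt\log u=\frac{\cos\vt+\delta^2}{J\sin\vt}.
$$
At the endpoints $(1+\delta^2)/J=2$ and $(1-\delta^2)/J=\sqrt2$. Thus $u$ is $e^\vs s^2c^{\sqrt2}$ times a positive regular function.

Near $A$ the functions $\vs$ and $\cos\vt$ are smooth coordinates equivalent to $(t,\rho^2)$. Formula (\ref{eqn:data}) shows that $n$ and $P$ are smooth in these coordinates up to $\rho=0$, where $dn(\partial_\vs)$ and $P(\partial_\vs)$ are positive. It also shows that $\gamma=h_1s^2d\vs^2+h_2(d\cos\vt)^2$ with $h_1,h_2$ smooth and positive. Comparing the $d\vs^2$ and the mixed coefficients in
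$$
(P-dn)(P+dn)=\gamma-du^2
$$
we obtain $P-dn=\rho^2\kappa$, where $\kappa$ is a smooth $1$-form with $\kappa(\partial_\vs)>0$. Write $u=\rho^2u_0$. The forms $\rho^2\sigma_i$ are smooth on $\HH$, and the forms $d(\rho^2\sigma_i)$ are a constant self-dual triple. Hence the form $\eta$ in (\ref{eqn:prim}) is smooth across $A$, and along $A$
$$
\vp=2\,dn\wedge\fa-\sum(\nu_i\kappa+u_0\,d\nu_i)\wedge d(\rho^2\sigma_i).
$$
This is a positive form, and it restricts to a volume form on $A$.

By duality, near $C$ we have $F=t^2F_0$ and $Q-dG=t^2\lambda$. Here $F_0$, $G$ and $\lambda$ are smooth, and $F_0$, $dG(\partial_\vs)$ and $\lambda(\partial_\vs)$ are positive along $C$. The forms
$$
t^2\om_3=-\sum(t_jdt_l-t_ldt_j)\wedge\sigma_i,\qquad t^2e\wedge\fa-t\,dt\wedge\om_3=\sum dt_{jl}\wedge\sigma_i
$$
are smooth. Hence $\xi=(F+G)\sigma_{123}-2F_0\sum dt_{jl}\wedge\sigma_i+(dF_0-\lambda)\wedge t^2\om_3$ is smooth across $C$, and along $C$
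$$
\psi=dG\wedge\sigma_{123}-2\sum dt_{jl}\wedge(\lambda\wedge\sigma_i+F_0\,d\sigma_i).
$$
This is positive and restricts to a volume form on $C$.

The first condition for admissibility follows from Lemma \ref{lem:ansatz}. Its proof also shows that $\vp\wedge\psi$ is comparable to $F\,dP\wedge e\wedge\om_1^2$. By (\ref{eqn:closed}) this gives $|\psi|=O(\rho^{\sqrt2-2})$ near $A$ and $|\vp|=O(t^{\sqrt2-1})$ near $C$, which is the third condition.

All of this depends continuously on $k\in(0,1]$, so it remains to deform $\cD_1$. In this case $\delta\equiv\sqrt2-1$. Let $p=\sqrt2$. Pulling back by a path of radial maps that raise the radius to a positive power, we may assume that $e^\vs=|z|^{1+p/2}$. Then, up to a constant factor, (\ref{eqn:data}) gives
$$
u=t^p\rho^2,\qquad u+n=\delta\,t^{p+2},\qquad P-dn=pu\,dt/t,
$$
together with the dual formulas. Substituting in (\ref{eqn:prim}) we obtain the member $p=\sqrt2$ of the family
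\begin{align*}
\vp_p&=\tfrac4p\,t^{p-1}dt_{123}-\sum d(t^{p-1}t_i)\wedge d(\rho^2\sigma_i),\\
\psi_p&=p\,\rho^{1+2/p}d\rho\wedge\sigma_{123}-2\sum dt_{jl}\wedge d(\rho^{2/p}\sigma_i).
\end{align*}
By rotational symmetry it is enough to check taming where $\nu=(1,0,0)$. There both forms are diagonal in the coframe $(dt_i,d\rho,\sigma_i)$, and the products in Lemma \ref{lem:diag} are proportional to $1$, $p$ and $1/p$. So these pairs are admissible for $1\leq p\leq\sqrt2$. For $p=1$ both forms are constant.
\end{proof}

\subsection{The limit $k\to0$}
As $k\to0$ we have $\delta\to0$ smoothly on compact subsets of $(0,\pi)$. Hence $\cD_k$ converges smoothly on compact subsets of $\cH$ to the data $\cD_0$ given by
\begin{equation}\label{eqn:limit}
u=F=y^{3/2},\qquad P=-Q=\tfrac32y^{1/2}dx,\qquad n=G=0.
\end{equation}
These do not depend on $x$. Near the real axis the convergence is not uniform, and we use the next lemma instead. Norms of forms on $\cH$ are Euclidean.

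\begin{lemma}\label{lem:uniform}
There is a sector $0<\vt\leq\vt_0$ on which $\cD_k$ has the following properties, with $\vt_0$ and all constants independent of $k$.
\begin{enumerate}
\item Each of $P+dn$, $P-dn$, $Q$ has the form $h\,(dx+O(\vt))$, and each of $d(F+G)$, $d(F-G)$, $du$ has the form $h\,(dy+O(\vt))$. These six functions $h$, the functions $u,F$, and the coefficients of $dP,dQ$ are nowhere zero and satisfy $\partial_x\log|h|=O(|z|^{-1})$.
\item The ratios
$$
\frac{u}{|du|},\qquad\frac{|F\pm G|}{|d(F\pm G)|},\qquad\frac{|P-dn|}{|dP|},\qquad\frac{|Q|}{|dQ|}
$$
are $O(y)$. In addition, $|dn|$ and $n/|z|$ are $O(|P+dn|)$, and $n(z)=n(x)(1+O(\vt^2))$.
\item Suppose that other data differ from $\cD_k$ at a point by a relative amount at most $\eps$ in each of the ten quantities in \textup{(1)}. Then the associated forms differ from $\vp$ and $\psi$ by a relative amount $O(\eps)$, in the metric of $\vp$.
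\end{enumerate}
The dual statements hold near $\vt=\pi$.
\end{lemma}
\begin{proof}
Write $\asymp$ for equality up to uniformly bounded positive factors. For small $\vt$ the formulas for the frame give $r_1\leq1$ and
$$
r_2\asymp-T_2\asymp1,\quad E_2\asymp\vt,\quad T_1\asymp\vt/r_1,\quad E_1+E_3\asymp1/r_1,\quad T_3/E_3=O(\vt),
$$
with $E_1,E_3>0$. The relations $|E|^2=1$ and $\langle E,T\rangle=0$ then give
\begin{equation}\label{eqn:boost}
E_1\pm E_3\asymp r_1^{\mp1},\qquad T_1\pm T_3=O(\vt)\,r_1^{\mp1}.
\end{equation}
Together with (\ref{eqn:closed}) and (\ref{eqn:data}), this proves (2) and the shape of the forms in (1). Each function $h$ is a product of powers of $|z|$, $u$, $F$, $r_1$, $\sin\vt$ and of a smooth nowhere-zero function of $(\vt,\delta)\in[0,\vt_0]\times[0,\sqrt2-1]$. By (\ref{eqn:ids}), (\ref{eqn:r}) and the definition of $u,F$, the quantity $\vt\,\partial_\vt\log|h|$ is uniformly bounded. Since $h$ is homogeneous, (1) follows.

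To prove (3), note that
$$
P\wedge\om_1+dn\wedge\om_0=(P-dn)\wedge\fb-(P+dn)\wedge\fa.
$$
Replace the coframe $a_1,a_2,b_1,b_2$ with $r_1^{-1/2}a_1$, $r_1^{-1/2}a_2$, $r_1^{1/2}b_1$, $r_1^{1/2}b_2$. This does not change the expressions of $\om_2$, $\om_3$ and $\om_1^2$. By (\ref{eqn:boost}), the forms $\widehat\om_1,\widehat\om_2$ in the proof of Lemma \ref{lem:ansatz} have bounded coefficients in the new coframe. So this coframe is uniformly equivalent to $(f^0,\dots,f^3)$. Moreover, $\gamma$ is uniformly equivalent to a multiple of the Euclidean metric. Each of the ten quantities enters linearly in one summand of $\vp$ or $\psi$, and we have just seen that the norm of this summand is $O(|\vp|)$ or $O(|\psi|)$ respectively. This proves (3).

Near $\vt=\pi$, statements (1) and (2) follow by duality, and (3) is proved in the same way using $r_2$.
\end{proof}

\section{The connected sum}\label{sec:sum}

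\subsection{The manifold $Y$}
For $m=0,\dots,4$ define $z_m=(-1)^m(x-2m)+\mathrm iy$ and
$$
g_0=\mathrm{Id},\quad g_1=\iota_A,\quad g_2=\iota_C\iota_A,\quad g_3=\iota_A\iota_C\iota_A,\quad g_4=(\iota_C\iota_A)^2.
$$
Cover $\overline\cH$ by the strips $U_m=\{|x-2m|<2\}$, with $U_0$ extended to $x=-\infty$ and $U_4$ to $x=+\infty$. Using the coordinates of section \ref{sec:cones}, the pair $(z_m,g_m)$ maps $U_m\times Z$ onto an open neighbourhood of $0$ in $\RR^7$. We glue these five open sets by the induced transition maps and call the result $X$.

The transition maps are smooth. Indeed, they are alternately $(z,\zeta)\mapsto(2-\bar z,\iota_A\zeta)$, on a region that meets only $A$, and $(z,\zeta)\mapsto(-2-\bar z,\iota_C\zeta)$, on a region that meets only $C$. The map $\iota_A$ is linear in $q$, the map $\iota_C$ is linear in $\nu$, and $y$ is a smooth positive multiple of the distance to $A$ or $C$ respectively. Since $g_4(\nu,q)=(\nu,-q)$, the map $(z_0,g_0)$ identifies the part $|z|>8$ of $X$ with the complement of a ball in $\RR^7$. Thus $X=\RR^7\#Y$, where $Y=X\cup\{\infty\}$ is a compact manifold.

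The segments $[0,2]$, $[2,4]$, $[4,6]$, $[6,8]$ of the real axis correspond to spheres $A_1$, $C_1$, $A_2$, $C_2$ of dimensions $3,4,3,4$. Consecutive spheres meet transversally at one point. The manifold $X$ deformation retracts onto their union, so that
\begin{equation}\label{eqn:wedge}
X\simeq S^3\vee S^4\vee S^3\vee S^4.
\end{equation}
Therefore $Y$ is $2$-connected and $b_3(Y)=2$.

Let $X^\circ$ be the complement in $X$ of the five points $z=2m$. It has six ends, each identified with an end of $\RR^7-0$. We still denote by $A$ and $C$ the $3$-dimensional and $4$-dimensional parts of $X^\circ$ lying over the real axis.

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
For small $k$ there is an admissible pair on $X^\circ$ that coincides on each end with the pair defined by $\cD_k$.
\end{proposition}
\begin{proof}
Let $n_*=n(1)$ and $G_*=G(-1)$. Pull back the pair of $\cD_k$ by $(z_m,g_m)$. The result is defined by data $\cD^m$ with
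$$
P_m=(-1)^mz_m^*P,\quad Q_m=(-1)^mz_m^*Q,\quad u_m=u(z_m),\quad F_m=F(z_m).
$$
The functions $n_m$ and $G_m$ are determined up to constants, which we choose as follows:
$$
\begin{array}{c|ccccc}
m&0&1&2&3&4\\ \hline
n_m&n(z_0)&2n_*-n(z_1)&2n_*-n(z_2)&n(z_3)&n(z_4)\\
G_m&G(z_0)&G(z_1)&2G_*-G(z_2)&2G_*-G(z_3)&G(z_4)
\end{array}
$$
In particular, $\cD^4$ is the translate of $\cD^0=\cD_k$ by $8$. Lemma \ref{lem:uniform}(2) and (\ref{eqn:limit}) imply that $n_*,G_*\to0$ as $k\to0$. So every $\cD^m$ converges to $\cD_0$ smoothly on compact subsets of $\cH$.

Fix a small $\eps>0$ and let $R=1/\eps$. On $|x-(2m+1)|\leq\eps$ we interpolate linearly between $\cD^m$ and $\cD^{m+1}$, using a cut-off function $\chi(x)$ with $|d\chi|=O(1/\eps)$. On $R\leq|z|\leq2R$ we then interpolate between the result and $\cD^0$, using a function $\chi(|z|)$ with $|d\chi|=O(1/R)$. The resulting data define closed forms with the required behaviour on the ends. We claim that for small $k$ these forms are everywhere within a relative distance $O(\eps)$ of the forms of one of the $\cD^m$. The constant does not depend on $\eps$ or $k$.

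Consider first the region $|x-1|\leq\eps$, $y\leq\eps^2$. By Lemma \ref{lem:uniform}(1), the ten quantities for $\cD^0$ and $\cD^1$ agree up to a relative error $O(\eps)$. The interpolation adds the following terms, and no others:
\begin{itemize}
\item $(u_1-u_0)d\chi$ to $du$, and the analogous terms to $d(F\pm G)$;
\item $d\chi\wedge\big((P_1-dn_1)-(P_0-dn_0)\big)$ to $dP$, and $d\chi\wedge(Q_1-Q_0)$ to $dQ$;
\item $2(n_1-n_0)d\chi$ to $P+dn$.
\end{itemize}
Here the linear interpolation is applied to $(P-dn,u,n)$ and $(Q,F,G)$. The terms in the first two items have relative size $O(y/\eps)=O(\eps)$ by Lemma \ref{lem:uniform}(2). For the last one, write
$$
n_0-n_1=\big(n(x+\mathrm iy)+n(2-x+\mathrm iy)-2n(1+\mathrm iy)\big)+2\big(n(1+\mathrm iy)-n(1)\big).
$$
By Lemma \ref{lem:uniform}, the function $\partial_xn$ varies by $O(\eps)|P+dn|$ along horizontal segments of our region. So the first bracket is $O(\eps^2)|P+dn|$. The second is $O(y^2)|P+dn|$. The last term therefore has relative size $O(\eps)$, and Lemma \ref{lem:uniform}(3) proves the claim in this region.

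The region near $x=5$ is identical in the chart $(z_2,g_2)$. The regions near $x=3$ and $x=7$ are dual to these. There we apply the linear interpolation to $(Q-dG,F,G)$ and $(P,u,n)$.

Consider now $R\leq|z|\leq2R$, $y\leq1$. If $x<0$ the two sets of data coincide. If $x>0$ we interpolate between $\cD^0$ and its translate $\cD^4$, in the same variables as near $x=1$. Their ten quantities agree up to a relative error $O(1/R)$, and $n_4-n_0=O(|P+dn|)$. The additional terms have relative size $O(1/R)$, and the claim follows as before.

The rest of the interpolation takes place in a compact subset of $\cH$ that does not depend on $k$. There the glued data converge to $\cD_0$, so the claim holds once $k$ is small.

The pairs of the $\cD^m$ satisfy the first condition for admissibility with a compact set independent of $k$, by Lemma \ref{lem:ansatz}. We choose $\eps$ small in terms of this set, and then $k$. The glued pair is then tamed and satisfies the first and third conditions. Near $A$ we have interpolated between the smooth primitives $\eta$ of (\ref{eqn:prim}), and near $C$ between the smooth primitives $\xi$, up to the term $(F_{m+1}-F_m)d\chi\wedge\om_3$, which is smooth. So $\vp$ is smooth across $A$ and $\psi$ across $C$. The $O(\eps)$ estimate extends to $A$ and $C$ by continuity, and this gives the second condition.
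\end{proof}

\subsection{Smoothing}

\begin{proposition}\label{prop:model}
The manifold $X=\RR^7\#Y$ has a smooth tamed $\Gtwo$ structure that equals $(\vp_0,\psi_0)$ outside a compact set. Its $3$-form restricts to a volume form on $A_1$ and $A_2$.
\end{proposition}
\begin{proof}
We apply de Rham's regularization \cite[\S15]{dR} to the pair of Proposition \ref{prop:glue}. Choose vector fields $V_1,\dots,V_r$ on $X^\circ$ that span the tangent space along $A$, are supported near $A$, and are invariant under dilations on the ends. Replace $\psi$ with
$$
\int_{\RR^r}\Big(\exp\sum\mu_hV_h\Big)^*\psi\ \varrho(\mu)\,d\mu,
$$
where $\varrho$ is a smooth probability density supported in a small neighbourhood of $0$. The new form is closed and smooth on $X^\circ$. It is homogeneous on the ends and unchanged near $C$.

We check that the pair is still tamed. The form $\vp$ is smooth and positive on the support of the $V_h$. Fix a point $o$ of this support and a local trivialization. By admissibility, the values of $\psi/|\psi|$ near $o$ lie in a compact subset of the open cone $\{\psi' \mbox{ s.t. } (\vp_o,\psi')\in\cT\}$. This cone is convex by Lemma \ref{lem:convex}. So it contains a compact convex neighbourhood of these values, and all elements of that neighbourhood form tamed pairs with $\vp$ near $o$. If the support of $\varrho$ is small, the averaged form takes values near $o$ in the cone over this neighbourhood. A single choice of $\varrho$ works everywhere, by compactness and homogeneity.

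We regularize $\vp$ near $C$ in the same way, with vector fields whose supports are disjoint from those of the $V_h$. This yields a smooth tamed $\Gtwo$ structure on $X^\circ$ that is a tamed cone on each end.

On each end, extend the vector fields to $\RR^7-0$ by dilation and apply the same operators to the path of Proposition \ref{prop:admissible}. The conditions for admissibility hold uniformly along this path. So for $\varrho$ of small support we obtain a continuous path of tamed cones. Its last member is $C^0$-close to a constant pair and has the same degrees, so we can join the two by a segment. We continue to $(\vp_0,\psi_0)$ inside the connected set $\cT$.

Lemma \ref{lem:cones}, after a dilation and multiplication by constants, now allows us to modify the structure far along each end until it becomes $(c\vp_0,c'\psi_0)$. It then extends over the five missing points. Multiplying the two forms by constants, we arrange that $c=c'=1$ at infinity.

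For the last assertion, note that regularization does not change $\vp$ near $A$. At the five missing points we may stop the path at the constant pair $(\vp_1,\psi_1)$. All the $3$-forms of the path then restrict to volume forms on $A$, and so does a sufficiently slow interpolation between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sum}]
Take oriented coordinates centred at a point of $B$, with radius $r$. By the Poincar\'e lemma, $\vp$ and $\psi$ differ from constant forms by differentials of forms of size $O(r^2)$. Cutting these off in a small ball, we may assume that the pair is constant near the origin. Lemmas \ref{lem:convex} and \ref{lem:cones} allow us to assume that it equals $(c\vp_0,c'\psi_0)$ on a smaller ball. Now multiply the forms of Proposition \ref{prop:model} by suitable constants, and use a dilation to insert the resulting structure in that ball.
\end{proof}

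\section{Topology of tamed $\Gtwo$ manifolds}\label{sec:topo}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{theo:examples}]
Let $V\subset\mathbb{CP}^5$ be a smooth intersection of the quadric $\sum z_h^2=0$ with a real quartic. It is a Calabi--Yau threefold on which complex conjugation acts freely. Let $\ZZ_2$ act on $V\times S^1$ by conjugation on both factors. The manifolds
$$
(V\times S^1)/\ZZ_2,\qquad V\times S^1,\qquad K3\times T^3,\qquad T^7
$$
have torsion-free $\Gtwo$ structures, infinite fundamental group, and $b_1=0,1,3,7$. Let $M$ be one of them and $m\geq1$. By Theorem \ref{theo:sum}, $M\#mY$ has a tamed $\Gtwo$ structure. Its first Betti number is $b_1(M)$ and its third is $b_3(M)+2m$. Its universal covering has infinitely many summands $Y$, so its third homology group is not finitely generated. This contradicts (c), and therefore $M\#mY$ has no torsion-free $\Gtwo$ structure.

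For the second statement, let $M$ be a compact simply connected manifold with holonomy $\Gtwo$ \cite{Joyce}. The manifolds $M\#mY$ are simply connected and tamed, and their third Betti numbers are unbounded. It remains to arrange the sign of $p_1\cup[\vp]$.

Let $\vp_X$ be the $3$-form of Proposition \ref{prop:model}. It defines a class in $H^3(X,\RR)=H^3(Y,\RR)$. Orient $A_1,A_2$ by $\vp_X$, and $C_1,C_2$ by the $4$-form of Proposition \ref{prop:glue}. The three intersection points are modelled on $A\cap C\subset\RR^7$, so they are positive. By (\ref{eqn:wedge}), the Poincar\'e dual of $[\vp_X]$ is $c_1[C_1]+c_2[C_2]$ for some $c_1,c_2$. Since $A_2$ meets both $4$-spheres,
$$
c_1+c_2=\int_{A_2}\vp_X>0.
$$
In each chart, $\partial/\partial t_i\mapsto d(\rho^2\sigma_i)$ identifies the normal bundle of $C$ with $\Lambda^2_+C$. Up to homotopy, such an identification is determined by its radial part $\nu\mapsto d\rho\wedge e$. The transition map reverses both $d\rho$ and $e$, so these identifications are compatible. The normal bundle of each $4$-sphere is therefore $\Lambda^2_+S^4$, whose first Pontryagin number is $4$. Thus
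$$
\langle p_1(Y)\cup[\vp_X],[Y]\rangle=4(c_1+c_2)>0.
$$
As in the proof of Theorem \ref{theo:sum}, make the structure of $M$ equal to $(c\vp_0,c'\psi_0)$ on a fixed ball. For small $r$ this ball contains of the order of $r^{-7}$ disjoint balls of radius $r$. Insert a copy of $X$ in each of them. Every copy adds a fixed positive multiple of $r^3$ to $\langle p_1\cup[\vp],[M\#mY]\rangle$, so this number tends to $+\infty$ as $r\to0$.
\end{proof}

\subsection{Obstructions}
The proof of Theorem \ref{theo:hodge} combines the elliptic complex of a coclosed $\Gtwo$ structure \cite{FU} with the energy identity of \cite{DS}.

\begin{proof}[Proof of Theorem \ref{theo:hodge}]
We use the metric determined by $\psi$. Let $\beta\neq0$ satisfy $\beta\wedge\psi=0$ at a point. The average of $-\beta\wedge\beta$ over $\Gtwo$ is a positive multiple of $\psi$. So (\ref{eqn:tame}) gives $\vp\wedge\psi>0$, and hence $[\vp]\neq0$. This proves (a).

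Consider the operator on $\Omega^0(M)\oplus\Omega^1(M)$ given by
$$
L(f,\lambda)=\big(d^*\lambda,\ df+\star(\psi\wedge d\lambda)\big).
$$
Its symbol is octonionic multiplication, so it is elliptic. It is formally self-adjoint because $d\psi=0$. Suppose that $L(f,\lambda)=0$. Applying $d^*$ to the second component gives $df=0$, and then $\psi\wedge d\lambda=0$. Since $d\vp=0$ we have
$$
\int_M\vp\wedge d\lambda\wedge d\lambda=0,
$$
and (\ref{eqn:tame}) forces $d\lambda=0$. The kernel of $L$ thus consists of harmonic functions and harmonic $1$-forms.

Let $\beta$ be a closed $2$-form such that $[\beta]\neq0$ and $\psi\wedge\beta$ is exact. Then $(0,-\star(\psi\wedge\beta))$ is orthogonal to $\ker L$, so it equals $L(f,\lambda)$ for some $(f,\lambda)$. Applying $d^*$ again gives $df=0$. The form $\beta'=\beta+d\lambda$ therefore satisfies $\psi\wedge\beta'=0$, and it does not vanish identically. By (\ref{eqn:tame}),
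$$
\int_M\vp\wedge\beta\wedge\beta=\int_M\vp\wedge\beta'\wedge\beta'<0.
$$
This proves (b). If $b_1(M)=0$ then $H^6(M,\RR)=0$, and the kernel in (b) is all of $H^2(M,\RR)$.
\end{proof}

For instance, $S^2\times S^2\times S^3$ has no tamed $\Gtwo$ structure, and neither does $M\#(S^2\times S^5)$ for any compact $M$ with $b_1(M)=0$. So the manifold $Y$ in Theorem \ref{theo:sum} cannot be replaced with an arbitrary simply connected spin manifold.

\begin{thebibliography}{99}

\bibitem{Ba} D. Baraglia, \emph{Moduli of coassociative submanifolds and semi-flat $G_2$-manifolds}, J. Geom. Phys. 60 (2010).

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{CF} D. Conti and M. Fern\'andez, \emph{Nilmanifolds with a calibrated $G_2$-structure}, Differential Geom. Appl. 29 (2011).

\bibitem{CS} D. Conti and S. Salamon, \emph{Generalized Killing spinors in dimension 5}, Trans. Amer. Math. Soc. 359 (2007).

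\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{New invariants of $G_2$-structures}, Geom. Topol. 19 (2015).

\bibitem{D1} S. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in Inspired by S. S. Chern, World Scientific, 2006.

\bibitem{D2} S. Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, in Algebra, Geometry, and Physics in the 21st Century, Birkh\"auser, 2017.

\bibitem{DS} S. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. 16 (2011).

\bibitem{F} M. Fern\'andez, \emph{An example of a compact calibrated manifold associated with the exceptional Lie group $G_2$}, J. Differential Geom. 26 (1987).

\bibitem{FFKM} M. Fern\'andez, A. Fino, A. Kovalev and V. Mu\~noz, \emph{A compact $G_2$-calibrated manifold with first Betti number $b_1=1$}, arXiv:1808.07144.

\bibitem{FU} M. Fern\'andez and L. Ugarte, \emph{Dolbeault cohomology for $G_2$-manifolds}, Geom. Dedicata 70 (1998).

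\bibitem{FH} L. Foscolo and M. Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. 185 (2017).

\bibitem{Joyce} D. Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

\bibitem{Joyce2} D. Joyce, \emph{Conjectures on counting associative 3-folds in $G_2$-manifolds}, Proc. Sympos. Pure Math. 99 (2018).

\bibitem{MM} L. Mart\'in-Merch\'an, \emph{A compact non-formal closed $G_2$ manifold with $b_1=1$}, arXiv:2005.04924.

\bibitem{MM2} L. Mart\'in-Merch\'an, \emph{Compact holonomy $G_2$ manifolds need not be formal}, arXiv:2409.04362.

\bibitem{MM3} L. Mart\'in-Merch\'an, \emph{Closed $G_2$ structures on compact manifolds satisfying the known topological obstructions to holonomy $G_2$ metrics}, arXiv:2508.12658.

\bibitem{dR} G. de Rham, \emph{Differentiable Manifolds}, Springer, 1984.

\bibitem{SW} D. Salamon and T. Walpuski, \emph{Notes on the octonions}, Proceedings of the G\"okova Geometry-Topology Conference 2016.

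\end{thebibliography}

\end{document}
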